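\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\e}{\varepsilon}

\title{Boundedness of the Brauer group of a product of varieties by reduction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

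\begin{document}
\maketitle

\begin{abstract}
\noindent Skorobogatov proved that, over a finitely generated field, the Brauer
group of a product of two smooth projective varieties has finite exponent modulo
the classes that come from the factors. We give a short proof, which treats all
primes together and applies to smooth proper varieties. Joining the generic point
to a base point reduces the theorem to a product of two curves. That case follows
from the Tate conjecture for homomorphisms of abelian varieties, by Tsen's theorem
and the computation of a tangent space.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is a field, with characteristic exponent $p$. We call $k$
{\em finitely generated} if it is so over its prime field. If $M$ is an abelian
group, then $M[n]$ is its $n$-torsion subgroup; for a prime $\ell$ we put
$M\{\ell\}=\bigcup_i M[\ell^i]$ and $T_\ell(M)=\varprojlim M[\ell^i]$.
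Cohomology is taken on the big fppf site, and $\Br(S)=\HH^2(S,\G_m)$.

Suppose that $k$ is finitely generated. Skorobogatov and Zarhin \cite{SZ14}
compared the Brauer group of a product of varieties over $k$ with those of its
factors, for torsion of order prime to $p$. The $p$-primary torsion behaves
differently. D'Addezio \cite{DA} showed that the transcendental Brauer group of an
abelian variety over $k$ can be infinite, although its exponent is always finite.
Skorobogatov \cite[Thm.~A]{Sk} then bounded the exponent for arbitrary products of
smooth projective varieties. For a single variety, Li and Qin \cite{LQ} used
$p$-adic cohomology to relate such bounds to the Tate conjecture for divisors.

Our purpose is to give a simpler proof of Skorobogatov's theorem. It costs nothing
to replace his projectivity hypothesis by properness.

\medskip

\noindent{\bf Theorem A}
{\em Suppose that $k$ is finitely generated and that $X$ and $Y$ are smooth,
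proper, geometrically integral $k$-varieties. Then some positive integer
annihilates}
$$\Coker[\Br(X)\oplus\Br(Y)\to\Br(X\times_kY)].$$

The arithmetic input consists of two known theorems about abelian varieties $A$ and
$B$ over a finitely generated field $k$. Here and below $\Hom_k$ denotes
homomorphisms of group $k$-schemes.
\begin{itemize}
\item[(T1)] For every prime $\ell$, the characteristic of $k$ included, the map
$$\Hom_k(A,B)\otimes\Z_\ell\to\varprojlim\Hom_k(A[\ell^i],B[\ell^i])$$
is bijective.
\item[(T2)] For all but finitely many primes $\ell$, the map
$\Hom_k(A,B)/\ell\to\Hom_k(A[\ell],B[\ell])$ is bijective.
\end{itemize}
For $\ell\neq p$ these are due to Tate, Zarhin, Mori and Faltings. See
\cite[\S 3]{Fa} and \cite[Prop.~3.4]{SZ08} in characteristic zero, and
\cite[Thm.~1.2, Cor.~2.7]{Za} in positive characteristic. For $\ell=p$, statement
(T1) is de Jong's theorem \cite[Thm.~2.6]{dJ}. The proof in \cite{Sk} rests on the
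same two theorems, and they cannot be avoided, see Remark \ref{necessary}.

What we simplify is the passage from (T1) and (T2) to Theorem A. In \cite{Sk} it
requires a K\"unneth formula for flat cohomology, based on the representability
theorem of Bragg and Olsson \cite{BO}. It also requires a structure theorem for the
$p$-primary part of the geometric Brauer group, which is proved in Petrov's
appendix by means of the de Rham--Witt complex. The prime-to-$p$ part is imported
from \cite{SZ14}. We use none of these results.

The main observation, which as far as we know is new in this context, is that the
theorem follows at once from the case of curves if the ground field is allowed to
grow. A Brauer class on $X\times_kY$ is determined by its value at the generic
point, and that point lies on a product of two curves through the base points.
These curves are defined over a field that is still finitely generated. For curves,
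Tsen's theorem takes the place of the representability theorem, and a bound for the
dimension of a tangent space takes the place of the de Rham--Witt complex.

Several ingredients are borrowed. Primitive classes on pointed varieties, and the
final corestriction step, are used as in \cite{Sk}. Treating the generic point as a
rational point is familiar from the work of Bloch and Srinivas \cite{BS}, and
joining two points by a curve from the proof of the theorem of the cube
\cite[\S 6]{Mum}. Proposition \ref{leray} is a simple case of the
Artin--Grothendieck description of the Brauer group of a fibred surface
\cite[\S\S 3--4]{Gr}. The link with extensions of abelian varieties goes back to
Milne \cite{Mi68} over finite fields. Theorem \ref{ext} follows an argument of
Milne and Ramachandran for number fields \cite[Thm.~2]{PR}. To carry it over to
$\ell=p$ we need Lemma \ref{tangent}, which in substance is due to Gabber and Vasiu
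\cite[Thm.~1, \S 2.1, \S 6.1]{GV}. We keep their dimension count, but obtain the
bound on dimensions without Dieudonn\'e theory. All these auxiliary statements are
proved below.

In Section \ref{s1} we bound the primitive Brauer group of a product of two curves
over any field in terms of their Jacobians, see Theorem \ref{curves}.
Section \ref{s2} concerns abelian varieties, and is the only place where (T1) and
(T2) are applied. In Section \ref{s3} we carry out the reduction to curves for
pointed varieties (Theorem \ref{pointed}) and then remove the base points.

\section{Cohomology of the product of two curves}\label{s1}

In this section the field $k$ is arbitrary. We shall use Grothendieck's theorem
that the Brauer group of a regular integral noetherian scheme injects into that of
its function field, and hence is a torsion group \cite[\S 3.5]{CTS}.

A {\em pointed} variety is a $k$-variety $X$ together with a point $x_0\in X(k)$.
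For a commutative group $k$-scheme $G$, let $\HH^1(X,G)_e$ be the kernel of
$x_0^*\colon\HH^1(X,G)\to\HH^1(k,G)$. If $(Y,y_0)$ is a second pointed variety, a
class in $\Br(X\times_kY)$ is called {\em primitive} when it vanishes on both
$X\times y_0$ and $x_0\times Y$. Such classes form a subgroup
$\Br(X\times_kY)_\prim$.

By a {\em curve} we mean a smooth, projective, geometrically integral variety of
dimension one. Fix pointed curves $(C,c_0)$ and $(D,d_0)$ over $k$, with Jacobians
$A$ and $B$ respectively.

\begin{prop}\label{leray}
The group $\Br(C\times_kD)_\prim$ embeds into $\HH^1(C,B)_e$.
\end{prop}

\begin{proof}
Let $\pi\colon C\times_kD\to C$ be the projection. We have $\pi_*\G_m=\G_m$, and
$R^1\pi_*\G_m$ is represented by the base change to $C$ of
$\bPic_{D/k}\cong B\times\Z$.

We claim that every $\alpha\in\Br(C\times_kD)$ has zero image in
$\HH^0(C,R^2\pi_*\G_m)$. By Tsen's theorem, the function field of $D$ over an
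algebraic closure of $k(C)$ has trivial Brauer group. So $\alpha$ vanishes in
$\Br(F(D))$ for some finite extension $F$ of $k(C)$. Let $C'$ be the normalisation
of $C$ in $F$. Then $C'$ is regular, and $C'\to C$ is finite, flat and surjective.
The scheme $C'\times_kD$ is integral with function field $F(D)$, and is regular
because it is smooth over $C'$. Hence $\alpha$ vanishes on $C'\times_kD$. As
$C'\to C$ is an fppf covering, the claim follows.

The Leray spectral sequence of $\pi$ therefore gives an exact sequence
$$\Br(C)\xrightarrow{\pi^*}\Br(C\times_kD)\to\HH^1(C,B)\oplus\HH^1(C,\Z).$$
Restriction to $C\times d_0$ shows that a primitive class in the image of $\pi^*$
is zero, so the second map is injective on primitive classes. The group
$\HH^1(C,\Z)$ is torsion-free, since $\HH^0(C,\Z)\to\HH^0(C,\Z/n)$ is onto for all
$n\geq1$. Thus the torsion group $\Br(C\times_kD)$ maps into $\HH^1(C,B)$. Finally,
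the spectral sequence is compatible with base change along $c_0$, so a class that
vanishes on $c_0\times D$ maps into $\HH^1(C,B)_e$.
\end{proof}

Let $j\colon C\to A$ be the Abel--Jacobi map with $j(c_0)=0$. For $n\geq1$ let
$\T_n\to C$ be the pullback under $j$ of the $A[n]$-torsor $[n]\colon A\to A$. It
has a $k$-point above $c_0$, so $[\T_n]\in\HH^1(C,A[n])_e$.

The next fact is classical; compare \cite[\S III.4]{EC}, \cite[\S 4]{DA} and
\cite[Prop.~1.2]{Sk}. We prove it using B\'egueri's embedding of a finite group
scheme into a Weil restriction of $\G_m$ \cite[\S 2.2]{Be}.

\begin{prop}\label{torsors}
Let $G$ be a finite commutative group $k$-scheme killed by $n$. Every
$t\in\HH^1(C,G)_e$ has the form $f_*[\T_n]$ with $f\in\Hom_k(A[n],G)$.
\end{prop}

\begin{proof}
Let $G^\vee$ be the Cartier dual of $G$. A point of $G^\vee(S)$ is a character
$G_S\to\G_{m,S}$, and pushing a $G$-torsor on $C$ along it gives a line bundle on
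$C\times_kS$. This defines a homomorphism
$$\tau\colon\HH^1(C,G)_e\to\Hom_k(G^\vee,\bPic_{C/k}[n]),$$
and by construction $\tau(f_*[\T_n])=\tau([\T_n])\circ f^\vee$. The map
$\tau([\T_n])$ is the composite
$$A[n]^\vee\to A^\vee[n]\xrightarrow{j^*}\bPic_{C/k}[n],$$
where $A^\vee$ is the dual abelian variety. The first arrow is an isomorphism by
the duality theorem for isogenies \cite[\S 15, Thm.~1]{Mum}. So is the second,
since $j^*\colon A^\vee\to\bPic^0_{C/k}$ is an isomorphism by the autoduality of
the Jacobian \cite[\S 6]{Mi86}. Hence there is an $f$ with
$\tau(f_*[\T_n])=\tau(t)$, and it suffices to show that $\tau$ is injective.

Let $U$ be the Weil restriction of $\G_m$ along $G^\vee\to\Spec(k)$, that is, the
affine group of units of the finite $k$-algebra $\mathcal O(G^\vee)$. The Cartier
pairing embeds $G$ into $U$, and the quotient $U/G$ is affine. Consider the maps
$$\HH^1(C,G)\to\HH^1(C,U)\hookrightarrow\Pic(C\times_kG^\vee)=\bPic_{C/k}(G^\vee).$$
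The injection comes from the Leray spectral sequence of $C\times_kG^\vee\to C$. The
equality holds because $C$ has a $k$-point and $\Pic(G^\vee)=0$. The composite
pushes a torsor along the universal character, so it sends $t$ to $\tau(t)$.

If $\tau(t)=0$, it follows that $t$ is the coboundary of a morphism $C\to U/G$.
This morphism is constant because $U/G$ is affine. So $t$ comes from $\HH^1(k,G)$,
and $c_0^*t=0$ forces $t=0$.
\end{proof}

For any two abelian varieties $A$ and $B$ over $k$ we put
$$Q_n(A,B)=\Coker[\Hom_k(A,B)\to\Hom_k(A[n],B[n])].$$

\begin{theo}\label{curves}
Let $C$ and $D$ be pointed curves over a field $k$, with Jacobians $A$ and $B$.
For every $n\geq1$ the group $\Br(C\times_kD)_\prim[n]$ is isomorphic to a
subquotient of $Q_n(A,B)$.
\end{theo}

\begin{proof}
Consider the homomorphism
$$\theta\colon\Hom_k(A[n],B[n])\to\HH^1(C,B[n])\to\HH^1(C,B),$$
whose first arrow is $f\mapsto f_*[\T_n]$. The class $[\T_n]$ is the coboundary of
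$j\in A(C)$, so it vanishes in $\HH^1(C,A)$. Hence $\theta(f)=0$ whenever $f$
extends to a homomorphism $A\to B$, and $\theta$ factors through $Q_n(A,B)$.

By Proposition \ref{leray} it is now enough to see that every
$s\in\HH^1(C,B)_e[n]$ is in the image of $\theta$. The exact sequence
$0\to B[n]\to B\xrightarrow{n}B\to0$ shows that $s$ lifts to some
$t\in\HH^1(C,B[n])$. Subtract from $t$ the constant class defined by $c_0^*t$.
Since $c_0^*s=0$, the result is still a lift of $s$, and it lies in
$\HH^1(C,B[n])_e$. Now apply Proposition \ref{torsors}.
\end{proof}

\section{Abelian varieties}\label{s2}

Let $A$ and $B$ be abelian varieties over $k$, of dimensions $a$ and $b$. The
following lemma holds for every field $k$ and every prime $\ell$. Its content lies
in the case $\ell=p$, where $\Hom_k(A[\ell],B[\ell])$ can be infinite.

\begin{lem}\label{tangent}
For some $r$ with $0\leq r\leq ab$, the restriction map
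$$\Hom_k(A[\ell^{r+1}],B[\ell^{r+1}])\to\Hom_k(A[\ell],B[\ell])$$
has finite image.
\end{lem}

\begin{proof}
For $i\geq0$ let $\cH_i$ be the functor on $k$-schemes given by
$$\cH_i(S)=\Hom_S(A[\ell^i]_S,B_S)=\Hom_S(A[\ell^i]_S,B[\ell^i]_S).$$
It is an affine group $k$-scheme of finite type, because Hopf algebra homomorphisms
are cut out by equations in the space of linear maps between two
finite-dimensional Hopf algebras.

Write $G=A[\ell^i]$ and let $k[\e]$ be the ring of dual numbers. A tangent vector
to $\cH_i$ at $0$ is a homomorphism $G_{k[\e]}\to B_{k[\e]}$ that is zero modulo
$\e$. By the defining property of Weil restriction, this is the same as a
$k$-homomorphism from $G$ to the vector group
$\Ker[R_{k[\e]/k}(B_{k[\e]})\to B]\cong\G_a^b$. So we have an isomorphism of
$k$-vector spaces $\Lie(\cH_i)\cong\Hom_k(G,\G_a)^b$. The same argument with $\G_m$
in place of $B$ gives $\Lie(G^\vee)\cong\Hom_k(G,\G_a)$. As
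$G^\vee\cong A^\vee[\ell^i]$ is a subgroup scheme of $A^\vee$, we obtain
$$\dim\cH_i\leq\dim_k\Lie(\cH_i)=b\cdot\dim_k\Lie(G^\vee)\leq ab.$$

The exact sequence $0\to A[\ell]\to A[\ell^{i+1}]\xrightarrow{\ell}A[\ell^i]\to0$
identifies $\cH_i$ with the kernel of the restriction map $\cH_{i+1}\to\cH_1$. The
image of that map thus has dimension $\dim\cH_{i+1}-\dim\cH_i$. For
$i=0,\ldots,ab$ these $ab+1$ non-negative integers have sum at most $ab$, so one of
them is zero. The corresponding image is a finite $k$-scheme, and has only finitely
many $k$-points.
\end{proof}

\begin{theo}\label{ext}
If $k$ is finitely generated, then there is a positive integer that annihilates
$Q_n(A,B)$ for all $n\geq1$.
\end{theo}

\begin{proof}
Let $E=\Ext^1_k(A,B)$, computed in the category of fppf sheaves of abelian groups.
Applying $\Hom_k(-,B)$ to $0\to A[n]\to A\xrightarrow{n}A\to0$ gives an exact
sequence
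\begin{equation}\label{kummer}
0\to\Hom_k(A,B)/n\to\Hom_k(A[n],B[n])\to E[n]\to0.
\end{equation}
By the functoriality of the connecting map, restriction from $A[mn]$ to $A[n]$
induces the map $E[mn]\to E[n]$ given by multiplication by $m$.

Since $Q_n(A,B)\cong E[n]$, we have to bound the exponent of the torsion subgroup
of $E$. By (T2) we have $E\{\ell\}=0$ for almost all $\ell$. It remains to bound
the exponent of $E\{\ell\}$ for a fixed prime $\ell$.

The left-hand terms of (\ref{kummer}) are finite, so the sequence stays exact in
the projective limit over $n=\ell^i$. Hence (T1) gives $T_\ell(E)=0$. Take $r$ as
in Lemma \ref{tangent} and put $M=\ell^rE\{\ell\}$. The group
$M[\ell]=\ell^rE[\ell^{r+1}]$ is the image of
$$\Hom_k(A[\ell^{r+1}],B[\ell^{r+1}])\to\Hom_k(A[\ell],B[\ell])\to E[\ell],$$
so it is finite. Therefore each $M[\ell^i]$ is finite.

Suppose that $M$ has elements of arbitrarily large order. Then the elements of $M$
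of order exactly $\ell^i$, for $i\geq1$, form a projective system of non-empty
finite sets under multiplication by $\ell$. A point of its limit is a non-zero
element of $T_\ell(E)$, a contradiction. So $M$ has finite exponent, and so does
$E\{\ell\}$.
\end{proof}

\section{Brauer group of the product}\label{s3}

Let $V$ be a proper integral variety of positive dimension over an algebraically
closed field. Any two closed points of $V$ lie on a closed integral subvariety of
dimension one \cite[\S 6, Lemma]{Mum}. After normalising it, we see that they lie
in the image of a morphism from a curve to $V$. This last assertion is also true,
trivially, when $V$ is a point.

\begin{theo}\label{pointed}
If $(X,x_0)$ and $(Y,y_0)$ are pointed smooth, proper, geometrically integral
varieties over a finitely generated field $k$, then $\Br(X\times_kY)_\prim$ has
finite exponent.
\end{theo}

\begin{proof}
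Let $K$ be the function field of $X\times_kY$, and let $(x,y)\in X(K)\times Y(K)$
be the generic point. Over an algebraic closure of $K$, join $x_0$ to $x$ and $y_0$
to $y$ by curves, as above. The curves, the morphisms and chosen preimages of the
four points are all defined over a finite extension $L$ of $K$. Thus we have curves
$C$ and $D$ over $L$, points $c_0,c\in C(L)$ and $d_0,d\in D(L)$, and $L$-morphisms
$\varphi\colon C\to X_L$ and $\psi\colon D\to Y_L$ such that
$$\varphi(c_0)=x_0,\quad\varphi(c)=x,\quad\psi(d_0)=y_0,\quad\psi(d)=y.$$
Take $c_0$ and $d_0$ as base points. The field $L$ is finitely generated. By
Theorems \ref{curves} and \ref{ext}, applied over $L$, the torsion group
$\Br(C\times_LD)_\prim$ is annihilated by some positive integer $N$.

Now let $\alpha\in\Br(X\times_kY)_\prim$ be arbitrary. Its pullback to
$C\times_LD$ by $\varphi\times\psi$ is primitive, hence is killed by $N$. The
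composite
$$\Spec(L)\xrightarrow{(c,d)}C\times_LD\to X\times_kY$$
is $\Spec(L)\to\Spec(K)$ followed by the generic point. Hence $N\alpha$ is in the
kernel of
$$\Br(X\times_kY)\to\Br(K)\to\Br(L).$$
The first map is injective because $X\times_kY$ is regular and integral. The kernel
of the second is killed by $[L:K]$, whether or not $L/K$ is separable. We conclude
that $[L:K]N\alpha=0$, and neither $L$ nor $N$ depends on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By smoothness, $X$ and $Y$ acquire rational points $x_0$ and $y_0$ over some finite
separable extension $k'$ of $k$. Theorem \ref{pointed} gives a positive integer $N$
that annihilates $\Br(X_{k'}\times_{k'}Y_{k'})_\prim$. Write $\pi_1$ and $\pi_2$
for the two projections. Let $\alpha\in\Br(X\times_kY)$, and let $\alpha'$ be its
base change to $k'$. The class
$$\alpha'-\pi_1^*(\alpha'|_{X_{k'}\times y_0})-\pi_2^*(\alpha'|_{x_0\times Y_{k'}})
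+\alpha'(x_0,y_0)$$
is primitive, where the last term is a constant class. Hence
$N\alpha'=\pi_1^*\beta+\pi_2^*\gamma$ for some $\beta\in\Br(X_{k'})$ and
$\gamma\in\Br(Y_{k'})$. Corestriction from $k'$ to $k$ commutes with $\pi_1^*$ and
$\pi_2^*$, and sends $\alpha'$ to $[k':k]\alpha$ \cite[\S 3.8]{CTS}. Therefore
$$[k':k]N\alpha=\pi_1^*\cores(\beta)+\pi_2^*\cores(\gamma),$$
so $[k':k]N$ annihilates the cokernel in Theorem A.
\end{proof}

\begin{rem}\label{necessary}
Conversely, Theorem A for the product $A\times_kB^\vee$ implies (T1) and (T2).
Indeed, \cite[Thm.~1.3]{Sk} and the Kummer sequence give exact sequences
$$0\to\Hom_k(A,B)/\ell^i\to\Hom_k(A[\ell^i],B[\ell^i])\to
\Br(A\times_kB^\vee)_\prim[\ell^i]\to0.$$
If $\Br(A\times_kB^\vee)_\prim$ has finite exponent, then the two sides of (T2)
have the same order for almost all $\ell$, and the two sides of (T1) have the same
rank for all $\ell$. This suffices, since by (\ref{kummer}) both maps are injective
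and the cokernel $T_\ell(E)$ of the map in (T1) is torsion-free.
\end{rem}

\end{document}
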